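\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\mf}{\mathfrak}
\newcommand{\wh}{\widehat}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eW}{\widetilde{W}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\title{Nilpotent elements in Zhu algebras of simple affine vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Zhu's algebra of a simple affine vertex algebra of type $A$ need not be semiprime. Let $k+n=p/q$ in lowest terms with $2\leq p<n$, and let $b$ be the remainder of $n$ modulo $p$. If $q\geq 2$ and $3\leq b\leq p-2$, then the center of Zhu's algebra of $L_k(\mf{sl}_n)$ has a nilradical of nilpotency index at least $\min(q,b-1)$. If $b\leq\min(1,p-2)$, then the center is reduced. In arbitrary type, we prove that Zhu's algebra of a quasi-lisse $L_k(\g)$ whose level has denominator at least $6$ is semiprime if and only if $k$ is admissible.
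\end{abstract}

\maketitle

\section{Introduction}
Fix a simple complex Lie algebra $\g$ with dual Coxeter number $h^\vee$, and a level $k$ such that
\begin{align*}
\kappa:=k+h^\vee=p/q,\qquad p,q\in\Z_{\geq1},\quad (p,q)=1.
\end{align*}
We write $V^k(\g)$ for the universal affine vertex algebra, $N_k$ for its maximal ideal, and $L_k(\g)=V^k(\g)/N_k$. The simple positive energy modules of $L_k(\g)$ are governed by Zhu's algebra \cite{Zhu,FZ}, which has the form
\begin{align*}
A_k=U(\g)/I_k .
\end{align*}

For admissible $k$ this ring is completely understood. Arakawa \cite{Ar} determined its primitive ideals, as conjectured in \cite{AdM}. These ideals are maximal \cite{AFR}, and Arakawa and van Ekeren \cite{AvE} proved that $A_k$ is the product of the corresponding simple quotients. In particular $A_k$ is \emph{semiprime}: it has no nonzero nilpotent ideal, so $I_k$ can be recovered from the list of simple modules.

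\medskip

It is natural to ask whether this remains true at the other levels. In type $A$ the non-admissible levels have been studied in a series of examples \cite{AP,AM17,APV,JS}, and Jin \cite{Jin} recently found generators of $N_k$ at all levels. However, neither a set of generators nor a classification of simple modules decides whether $I_k$ is semiprime. The closest result that we know is due to Adamovi\'c and Vukorepa \cite{AV}. They showed that the simple principal $W$-algebra of type $D_4$ at level $-38/7$ is $C_2$-cofinite and has a logarithmic module, and they computed its Zhu algebra. In type $A$ the algebras $L_k(\mf{sl}_n)$ with $p<n$ are not quasi-lisse \cite{ADS} and their simple modules come in continuous families. The existence of a logarithmic module therefore does not imply that $A_k$ has a nilpotent ideal.

In this paper we answer the question in the negative. Let $Z_k$ be the center of $A_k$. For $\g=\mf{sl}_n$ and $2\leq p<n$, write $n=ap+b$ with $0\leq b<p$. We prove the following.

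\smallskip
\noindent - If $q\geq2$ and $3\leq b\leq p-2$, then the nilradical of $Z_k$ has nilpotency index at least $\min(q,b-1)$ (Theorem \ref{Th:nonreduced}). Thus $A_k$ is not semiprime, and the index is unbounded. The first example is $L_{-11/2}(\mf{sl}_8)$.

\noindent - If $b\leq \min(1,p-2)$, then $Z_k$ is reduced for every $q$ (Theorem \ref{Th:reduced}).

\noindent - For any $\g$, if $L_k(\g)$ is quasi-lisse and $q\geq6$, then $A_k$ is semiprime only when $k$ is admissible (Theorem \ref{Th:quasi-lisse}). This is a converse to the theorem of Arakawa and van Ekeren.
\smallskip

We do not obtain a full classification in type $A$. The remainders $b=2$ and $b=p-1$ are not treated, and neither is the case $q=1$, $b\geq3$. For $b\leq1$ our result concerns the center and not the whole algebra.

Our method is to regard the highest weights of $L_k(\g)$-modules as a scheme. Whether a module over a Levi subalgebra of $\wh\g$ gives rise to an $L_k(\g)$-module depends only on its annihilator. It follows that each singular simple root gives a tangent vector to this scheme. We then find points at which these vectors are not tangent to the underlying variety. To control that variety we combine Zariski density, the growth of characters \cite{KW88}, and an affine version of Vogan's argument \cite{Vo} relating annihilators to left cells. A relation between $L_k(\g)$-modules and affine cells was proposed by Shan, Yan and Zhao \cite{SYZ}. The results of Section \ref{sec:weights} are of this kind and serve here only as tools.

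\section{Zhu's algebra and the scheme of highest weights}
\subsection{Notation}
Let $\g=\mf n_-\oplus\h\oplus\mf n_+$ be a triangular decomposition, $W$ the Weyl group, and $\wh\g=\g[t,t^{-1}]\oplus\C K$. The element $K$ acts by $k$ on all modules. For $\lam\in\h^*$ and a real root $\beta=\bar\beta+m\delta$ of $\wh\g$, put
\begin{align*}
\langle\lam,\beta\rangle=\frac{2\big((\lam+\rho,\bar\beta)+m\kappa\big)}{(\bar\beta,\bar\beta)} .
\end{align*}
This is the $\rho$-shifted pairing with the coroot of $\beta$. The extended affine Weyl group $\eW$ acts on $\h^*$ by the shifted action $w\circ\lam$ of level $k$. Let $\wh\Delta_+(\lam)$ be the set of positive real roots $\beta$ with $\langle\lam,\beta\rangle\in\Z$, and let $\wh W(\lam)$ be the group generated by the corresponding reflections. The Verma module and the simple module of $\wh\g$ with highest weight $\lam+k\Lambda_0$ are denoted by $\wh M(\lam)$ and $\wh L(\lam)$.

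\subsection{Levi subalgebras}
A proper subset $S$ of the simple roots of $\wh\g$ defines a $\Z$-grading of $\wh\g$ whose degree zero part $\mf l_S$ is finite dimensional and reductive. Given an $\mf l_S$-module $E$, induce it to $\wh\g$ from the standard parabolic subalgebra, and divide by the largest graded submodule that meets $E$ trivially. Denote the result by $\mathbf L_S(E)$.

\begin{Lem}\label{Lem:ideal}
There is a two-sided ideal $I^S\subset U(\mf l_S)$ such that, for every $E$, the module $\mathbf L_S(E)$ is an $L_k(\g)$-module if and only if $I^SE=0$.
\end{Lem}
\begin{proof}
Consider the operators $u\,v_{(m)}u'$ of degree zero, with $u,u'\in U(\wh\g)$ and $v\in N_k$. By the PBW theorem each of them acts on the subspace $E$ of the induced module through an element of $U(\mf l_S)$ that is independent of $E$. Let $I^S$ be the ideal generated by these elements. The submodule generated by the images of all the $v_{(m)}$ has degree zero part $I^SE$, and the assertion follows.
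\end{proof}

When $S$ consists of the simple roots of $\g$, this is Zhu's correspondence and the ideal is $I_k$. Let $\Upsilon:U(\g)^\h\to\C[\h^*]$ be the Harish-Chandra projection, and set
\begin{align*}
\mf a_k=\Upsilon(I_k^\h),\qquad \X_k=\Spec\C[\h^*]/\mf a_k .
\end{align*}
Let $R$ be a finite dimensional commutative local $\C$-algebra. A weight $\lam\in\h^*\otimes R$ makes $R$ an $\h$-module $R_\lam$. The module $\mathbf L_\emptyset(R_\lam)$ can be formed in two stages, through any $\mf l_S$. Going through $\g$, we see that $\lam\in\X_k(R)$ if and only if $\mathbf L_\emptyset(R_\lam)$ is an $L_k(\g)$-module. In particular, the closed points of $\X_k$ are the $\lam$ for which $\wh L(\lam)$ is an $L_k(\g)$-module. We write $\lam\in\X_k$ for these.

\begin{Pro}\label{Pro:moves}
Let $\lam\in\X_k$.
\begin{itemize}
\item[(i)] If $\beta$ is a simple root of $\wh\g$ and $\langle\lam,\beta\rangle\notin\Z_{>0}$, then $s_\beta$ sends every $R$-point of $\X_k$ lying over $\lam$ to an $R$-point of $\X_k$.
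\item[(ii)] The same holds for every $w\in\eW$ such that $w(\wh\Delta_+(\lam))$ consists of positive roots.
\item[(iii)] Let $\beta_1,\dots,\beta_d$ be mutually orthogonal simple roots of $\wh\g$ with $\langle\lam,\beta_j\rangle=0$. Then $\lam+\sum_j\eps_j\bar\beta_j$ is a point of $\X_k$ over
$R_d=\C[\eps_1,\dots,\eps_d]/(\eps_1^2,\dots,\eps_d^2)$.
\end{itemize}
\end{Pro}
\begin{proof}
Take $S=\{\beta\}$ in (i) and $S=\{\beta_1,\dots,\beta_d\}$ in (iii). Let $\tilde\lam\in\X_k(R)$ lie over $\lam$, and let $E$ be the Verma module of $\mf l_S$ over $R$ with highest weight $\tilde\lam$. It is free over $R$ and simple modulo the maximal ideal of $R$. Hence $\mathbf L_S(E)=\mathbf L_\emptyset(R_{\tilde\lam})$, so $I^SE=0$.

The algebra $U(\mf l_S)$ is the tensor product of its center and the space of harmonic elements, and the latter acts faithfully on a Verma module. Therefore the annihilator of $E$ is generated by the kernel of the central character $Z(\mf l_S)\to R$. By Lemma \ref{Lem:ideal}, every weight with the same central character is a point of $\X_k$. This gives (i). It also gives (iii), because $\langle\lam+\sum_i\eps_i\bar\beta_i,\beta_j\rangle^2=4\eps_j^2=0$.

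For (ii), write $w$ as an element of length zero times a reduced word. By the hypothesis on $w$, each reflection in the word is applied to a weight for which it is not integral, so (i) applies. An element of length zero is realized by an inner automorphism of $\g$ composed with a spectral flow. Both preserve the class of $L_k(\g)$-modules \cite{Li}.
\end{proof}

\subsection{The center}
The adjoint action on $U(\g)$ is completely reducible, so $Z_k=Z(\g)/(I_k\cap Z(\g))$. The projection $\Upsilon$ gives a morphism
\begin{align}\label{eq:center}
\X_k\longrightarrow\Spec Z_k\subset\h^*/W .
\end{align}
It is surjective on closed points. Indeed, $Z_k$ is a direct summand of the $Z_k$-module $A_k$. So every maximal ideal of $Z_k$ lies in a primitive ideal of $A_k$, and this is the annihilator of a simple highest weight module by Duflo's theorem \cite{Du}.

We shall use the following identity. If $\beta_j=\bar\beta_j+m_j\delta$ are mutually orthogonal real roots with $\langle\lam,\beta_j\rangle=0$, then in $R_d$
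\begin{align}\label{eq:Casimir}
\Big|\lam+\rho+\sum_j\eps_j\bar\beta_j\Big|^2=|\lam+\rho|^2-2\kappa\sum_jm_j\eps_j .
\end{align}

\subsection{Quasi-lisse levels}
Recall that $L_k(\g)$ is \emph{quasi-lisse} if its associated variety lies in the nilpotent cone. Then $\gr A_k$, being a quotient of the $C_2$-algebra, is supported on the nilpotent cone. Hence $Z_k$ is finite dimensional.

Let $r^\vee$ be the lacing number and $h$ the Coxeter number of $\g$. The simple roots of $\wh\Delta_+(0)$ are the simple roots $\alpha_1,\dots,\alpha_l$ of $\g$ and one more root $\dot\alpha_0$. If $(r^\vee,q)=1$, then $\dot\alpha_0=-\theta+q\delta$, and $k$ is admissible exactly when $p\geq h^\vee$. Otherwise $\dot\alpha_0=-\theta_s+(q/r^\vee)\delta$, and $k$ is admissible exactly when $p\geq h$ \cite{KW08}. Here $\theta$ is the highest root and $\theta_s$ is the highest short root.

\begin{Th}\label{Th:quasi-lisse}
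Suppose that $L_k(\g)$ is quasi-lisse and $q\geq6$. The following are equivalent.
\begin{itemize}
\item[(i)] $k$ is admissible.
\item[(ii)] $A_k$ is a finite product of simple algebras.
\item[(iii)] $A_k$ is semiprime.
\item[(iv)] $Z_k$ is reduced.
\end{itemize}
\end{Th}
\begin{proof}
For admissible $k$, the algebra $A_k$ is a finite product of primitive quotients of $U(\g)$ by \cite{AvE}, and these are simple by \cite[Proposition 2.4]{AFR}. The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are clear.

Suppose that $k$ is not admissible. The heights of the positive coroots of $\g$ take all the values $1,\dots,h-1$, and those of the coroots of long roots take all the values $1,\dots,h^\vee-1$. Hence $\langle0,\gamma\rangle=0$ for some real root $\gamma$. Starting from the weight $0\in\X_k$, apply simple reflections with negative pairing until the closed dominant chamber is reached. By Proposition \ref{Pro:moves}(i) the resulting weight $\lam$ lies in $\X_k$. It is still singular, so $\langle\lam,\beta\rangle=0$ for a simple root $\beta$ of $\wh\g$.

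We claim that there is $w$ as in Proposition \ref{Pro:moves}(ii) such that $w\beta$ has nonzero $\delta$-coefficient. Choose $y\in\eW$ with $y(\wh\Delta_+(\lam))=\wh\Delta_+(0)$. If $y\beta=\dot\alpha_0$, take $w=y$. If $y\beta=\alpha_i$, let $t\in\eW$ be the translation that adds $\delta$ to $\alpha_i$ and fixes the other $\alpha_j$. The coefficients of $\theta$ are at most $6$, and those of $\theta_s$ are at most $6/r^\vee$. Since $q\geq6$, the root $t\dot\alpha_0$ has nonnegative $\delta$-coefficient. Those of the roots $t\dot\alpha_0,t\alpha_1,\dots,t\alpha_l$ with $\delta$-coefficient zero are linearly independent, so some $u\in W$ makes them all positive. Then $w=uty$ has the required properties.

By Proposition \ref{Pro:moves}, $w\circ(\lam+\eps_1\bar\beta)\in\X_k(R_1)$. By \eqref{eq:Casimir}, the corresponding homomorphism $Z_k\to R_1$ is surjective. Since $Z_k$ is finite dimensional, it is not reduced.
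\end{proof}

\begin{Rem}
Some condition on $q$ is necessary. The algebra $L_{-2}(\mf{so}_8)$ is quasi-lisse and not admissible, and its Zhu algebra is the product of $\C$ and the quotient of $U(\mf{so}_8)$ by the Joseph ideal \cite{AM18}.
\end{Rem}

\section{Highest weights in type $A$}\label{sec:weights}
From now on $\g=\mf{sl}_n$ and
\begin{align*}
2\leq p<n,\qquad n=ap+b,\quad 0\leq b<p .
\end{align*}

\subsection{Classes and threads}
We encode $\lam\in\h^*$ by the coordinates $x_1,\dots,x_n$ of $\lam+\rho$, taken up to a common constant. We extend them to a sequence $x=(x_i)_{i\in\Z}$ by $x_{i+n}=x_i-\kappa$. The positive real roots are indexed by pairs $i<j$ with $i\not\equiv j \pmod n$, up to a simultaneous shift by $n$. The root $\alpha_{ij}$ has height $j-i$, and $\langle x,\alpha_{ij}\rangle=x_i-x_j$. The group $\eW$ acts through the bijections of $\Z$ that commute with the shift by $n$.

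\begin{Def}
The \emph{classes} of $x$ are the equivalence classes in $\{1,\dots,n\}$ of the relation $x_i-x_j\in\frac1q\Z$. Let $C$ be a class of size $m$, and choose $i_0\in C$. The \emph{thread} of $C$ is the subsequence $(y_j)_{j\in\Z}$ of $x$ formed by the terms that lie in $x_{i_0}+\Z$. Its positions are periodic with period $qn$, there are $m$ of them in each period, and $y_{j+m}=y_j-p$. We call $C$ \emph{decreasing} if its thread is strictly decreasing.
\end{Def}

The group $\wh W(x)$ is the product over the classes of affine symmetric groups $\wh W_C$, and $\wh W_C$ permutes the thread of $C$. A decreasing class has size at most $p$. If it has size $p$, then consecutive terms of its thread differ by $1$.

By Proposition \ref{Pro:moves}(ii), we stay in $\X_k$ if we move the threads to new positions, provided that each thread keeps its order and its period and that the new positions again cover all residues modulo $n$. We call this a \emph{rearrangement}. Let $S(x)$ be the affine subspace of $\h^*$ obtained by adding an arbitrary constant to each class of $x$.

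\begin{Lem}\label{Lem:density}
If $x\in\X_k$, then $S(x)\subset\X_k$. Every irreducible component of the variety underlying $\X_k$ is of the form $S(x)$.
\end{Lem}
\begin{proof}
Moving one thread by $n$ positions is a rearrangement, and it adds $\kappa$ to the corresponding class. So $\X_k$ contains a Zariski dense subset of $S(x)$. If $x$ is a very general point of a component, then every difference $x_i-x_j$ that lies in $\frac1q\Z$ is constant on the component. The component is therefore contained in $S(x)$, and so equals it.
\end{proof}

\subsection{Splitting a class}
We need the fact that every left cell of an affine symmetric group, other than $\{1\}$, is infinite. Indeed, the intersection of such a cell with its inverse is in bijection with the irreducible representations of a reductive group of positive dimension \cite{Xi}.

\begin{Lem}\label{Lem:cells}
Let $x\in\X_k$, and let $C$ be a class that is not decreasing. Then $\X_k$ contains infinitely many points of $\wh W_C\circ x$.
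\end{Lem}
\begin{proof}
Let $x^+$ be the dominant point of $\wh W(x)\circ x$. Call $v\in\wh W(x)$ \emph{long} if it is the longest element of its coset modulo the stabilizer of $x^+$. Let $(C'_v)$ be the Kazhdan--Lusztig basis of the group ring of $\wh W(x)$, and let $D_v=\sum_zc_{v,z}z$ be the dual basis, which consists of formal sums. By the theorem of Kashiwara and Tanisaki \cite{KT},
\begin{align}\label{eq:KT}
\sum_zc_{v,z}\ch\wh M(z\circ x^+)=\ch\wh L(v\circ x^+)
\end{align}
if $v$ is long. Otherwise the left side vanishes, because $D_v$ is anti-invariant under a reflection that fixes $x^+$.

Write $x=w\circ x^+$ with $w$ long. Let $s=s_\beta$ be a simple reflection of $\wh W(x)$ with $sw<w$. Let $v$ be a long element with $sv>v$ that is joined to $w$ in the Kazhdan--Lusztig graph. We claim that $v\circ x^+\in\X_k$.

After a rearrangement we may assume that $\beta$ is a simple root of $\wh\g$. Since $\langle x,\beta\rangle\leq0$, the root vector $f$ of $-\beta$ acts injectively on $L=\wh L(x)$. Let $TL$ be the module $L[f^{-1}]/L$ twisted by $s$. The span of the modes of elements of $N_k$ is stable under the adjoint action of $\wh\g$, and real root vectors act on it locally nilpotently. Hence $TL$ is again an $L_k(\g)$-module. It lies in category $\mathcal O$, and its character is obtained from that of $L$ by replacing $D_w$ with $sD_w$. The coefficient of $D_v$ in $sD_w$ is the coefficient of $C'_w$ in $sC'_v$, which is nonzero. By \eqref{eq:KT}, $\wh L(v\circ x^+)$ is a subquotient of $TL$. This proves the claim.

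All elements of the left cell of $w$ have the same right descents as $w$, so they are long. Applying the claim repeatedly, we get $v\circ x^+\in\X_k$ for every $v$ in this cell. Since $C$ is not decreasing, the component of $w$ in $\wh W_C$ is not $1$, and its left cell is infinite.
\end{proof}

\begin{Pro}\label{Pro:split}
For every $x\in\X_k$ there is $x'\in\X_k$ with the following properties.
\begin{itemize}
\item[(i)] All classes of $x'$ are decreasing.
\item[(ii)] The classes of $x'$ refine those of $x$. The refinement is proper if some class of $x$ is not decreasing.
\item[(iii)] $S(x')$ meets $\wh W(x)\circ x$.
\end{itemize}
\end{Pro}
\begin{proof}
We use descending induction on the number of classes. If all classes are decreasing, take $x'=x$. Otherwise let $C$ be a class that is not. The Zariski closure of $\X_k\cap\wh W_C\circ x$ has an irreducible component $Y$ of positive dimension, by Lemma \ref{Lem:cells}. Choose a point $z\in Y\cap\wh W_C\circ x$ and a very general point $x''\in Y$. Then $Y\subset S(x'')$. So the classes of $x''$ refine those of $z$, which are those of $x$, and $\wh W(x'')\subset\wh W(z)=\wh W(x)$.

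Normalize the coordinates to have sum zero. On $Y$ the coordinates outside $C$ are constant, and so is the sum of those in $C$. Since $\dim Y>0$, the set $C$ is not a single class of $x''$.

By induction there is $x'$ satisfying (i) and (ii) such that $S(x')$ contains $u\circ x''$ for some $u\in\wh W(x'')$. Then $S(x')\supset S(u\circ x'')=u\circ S(x'')$. This contains $u\circ z$, which proves (iii).
\end{proof}

\subsection{Growth}
We write $(p^a,b)$ for the partition with $a$ parts equal to $p$ and one part equal to $b$, the last being omitted if $b=0$.

\begin{Pro}\label{Pro:growth}
If $x\in\X_k$ and all classes of $x$ are decreasing, then their sizes form the partition $(p^a,b)$.
\end{Pro}
\begin{proof}
For a highest weight module $M=\bigoplus_{j\geq0}M_j$ in the principal grading, put $\dim_sM=\sum_je^{-js}\dim M_j$, where $s>0$.

Let $x$ be any weight whose classes are all decreasing. It is regular dominant, so by \cite{KW88}
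\begin{align*}
\dim_s\wh L(x)=\dim_s\wh M(0)\prod_C\Theta_C(s),
\end{align*}
where $\Theta_C$ is an alternating sum over $\wh W_C$. Let $y_1,\dots,y_m$ be one period of the thread of $C$, at positions $i_1<\dots<i_m$. The points $\xi=(y_j/p)_j$ and $\eta=(-i_j/(qn))_j$, taken modulo constants, lie in the open fundamental alcove of $\mf{sl}_m$, and
\begin{align*}
\Theta_C(s)=\sum_{w\in\wh W_C}(-1)^{\ell(w)}\exp\Big(-\frac{pqns}{2}\big(|w\xi-\eta|^2-|\xi-\eta|^2\big)\Big).
\end{align*}
Apply Poisson summation over the root lattice of $\mf{sl}_m$. Only regular weights survive the alternating sum. The shortest of them form the orbit of $\rho$ and have squared length $(m^3-m)/12$. Their total coefficient is a product of two Weyl denominators, evaluated at $\xi$ and at $\eta$, so it is nonzero. Therefore
\begin{align}\label{eq:theta}
\lim_{s\to0}s\log\Theta_C(s)=-\frac{\pi^2(m^3-m)}{6pqn}.
\end{align}

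Now let $x\in\X_k$. Filter $\wh L(x)$ by applying the PBW filtration of $U(t^{-1}\g[t^{-1}])$ to its lowest energy space. This filtration is preserved by $\g[t]$. Hence for $v\in N_k$ the mode $v_{(-1)}$ acts on $\gr\wh L(x)$ as the PBW symbol of $v$. So $\gr\wh L(x)$ is a module over $\gr L_k(\g)$, generated by the lowest energy space, and
\begin{align*}
\dim_s\wh L(x)\leq(1-e^{-s})^{-\dim\mf n_-}\dim_s\wh L(0).
\end{align*}
Cut the coordinates of $\rho$ into consecutive blocks of sizes $(p^a,b)$, and add very general constants to the blocks. The resulting weight $x^0$ has decreasing classes. The rank of the contravariant form can only drop under specialization, so $\dim_s\wh L(0)\leq\dim_s\wh L(x^0)$.

By \eqref{eq:theta}, the sizes $m_i$ of the classes of $x$ satisfy $\sum m_i^3\geq ap^3+b^3$. We also have $\sum m_i=n$ and $m_i\leq p$. By strict convexity the sizes are $(p^a,b)$.
\end{proof}

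\begin{Co}\label{Co:shuffle}
Let $B\subset\{0,-1,\dots,1-p\}$ represent $b$ cyclically consecutive residues modulo $p$. Take $a$ copies of the sequence $(0,-1,\dots,1-p)$ and one copy of $B$ in decreasing order, and add an arbitrary constant to each of these sequences. Then every shuffle $(x_1,\dots,x_n)$ of them lies in $\X_k$.
\end{Co}
\begin{proof}
Apply Propositions \ref{Pro:split} and \ref{Pro:growth} to the weight $0$, for which $x_i=-i$, $1\leq i\leq n$. We obtain $x'\in\X_k$ with decreasing classes of sizes $(p^a,b)$ such that $S(x')$ meets $\wh W(0)\circ0$. The coordinates of a point of this orbit are integers. Modulo $p$ they consist of every residue $a$ times, together with $b$ consecutive residues. A decreasing class of size $p$ uses each residue once. So the thread of the class of size $b$ is, up to a constant, the decreasing enumeration of $B+p\Z$.

For very general constants, the given shuffle is therefore a rearrangement of a point of $S(x')$. The assertion follows because $\X_k$ is closed.
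\end{proof}

\section{The center of Zhu's algebra in type $A$}
\subsection{Remainders $3\leq b\leq p-2$}

\begin{Th}\label{Th:nonreduced}
Suppose that $q\geq2$ and $3\leq b\leq p-2$, and put $d=\min(q-1,b-2)$. Then the $d$-th power of the nilradical of $Z_k$ is nonzero. In particular, Zhu's algebra of $L_k(\mf{sl}_n)$ is not semiprime.
\end{Th}
\begin{proof}
Put $c=p-b+1$, so that $3\leq c\leq p-2$.

\emph{Step 1: a weight.} Define $y_1,\dots,y_{p+b}$ by
\begin{align*}
(-y_1,\dots,-y_{p+b})=(0,\,1,\,c,\,0,\;\;2,3,\dots,c,\;\;c+1,c+1,\dots,p-1,p-1).
\end{align*}
The word ends with $b-2$ pairs of equal entries. Let $x$ be this sequence followed by $a-1$ copies of $(0,-1,\dots,1-p)$, shifted by very general constants. Its classes are $C=\{1,\dots,p+b\}$ and $a-1$ classes of size $p$.

If we interchange $y_3$ and $y_4$, the word $y$ becomes a shuffle of $(0,-1,\dots,1-p)$ and $(0,-c,-c-1,\dots,1-p)$. The weight obtained in this way lies in $\X_k$ by Corollary \ref{Co:shuffle}. For integers $u_1>u_2>u_3$, the simple $\mf{gl}_3$-modules with shifted highest weights $(u_2,u_1,u_3)$ and $(u_2,u_3,u_1)$ have the same annihilator \cite[Kapitel 5]{Ja}. Take $(u_1,u_2,u_3)=(0,-1,-c)$ and apply Lemma \ref{Lem:ideal} with $S=\{\alpha_{23},\alpha_{34}\}$. It follows that $x\in\X_k$.

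\emph{Step 2: a thickening.} Choose $d$ of the pairs of equal adjacent entries. By Proposition \ref{Pro:moves}(iii) they define an $R_d$-point of $\X_k$ over $x$. We now rearrange the thread $(y_j)$ of $C$. For $1\leq j\leq p+b$, put $y_{j+3}$ at the position $j+\ell_jn$, where $\ell_j$ is the number of chosen pairs whose second member is among $y_4,\dots,y_{j+3}$. This keeps the order of the thread, because $\ell_j\leq d\leq q-1$. Call the new weight $x^\sharp$. It has two properties.
\begin{itemize}
\item[(a)] The terms $y_j$ with $j\leq3$ are at positions $\leq0$, and those with $j\geq4$ are at positions $>0$.
\item[(b)] The chosen pairs correspond to orthogonal roots $\beta_1,\dots,\beta_d$ with $\delta$-coefficient $1$, and $x^\sharp+\sum_j\eps_j\bar\beta_j\in\X_k(R_d)$.
\end{itemize}

\emph{Step 3: the nearby central characters.} Let $z\in\X_k$ be conjugate to $x^\sharp$ under the finite Weyl group $W$. We claim that $S(z)$ is the only irreducible component of $\X_k$ through $z$.

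By Lemma \ref{Lem:density}, such a component is $S(z')$ for some $z'$, and the classes of $z'$ refine those of $z$. By Propositions \ref{Pro:split} and \ref{Pro:growth} they can be refined further to classes of sizes $(p^a,b)$. The classes of $z$ have sizes $p+b,p,\dots,p$. So either $z'$ has the same classes as $z$, which is the claim, or its classes already have sizes $(p^a,b)$. In the second case they are all decreasing, by Proposition \ref{Pro:split}(ii). The thread of the large class of $z$ is then a disjoint union of two strictly decreasing subsequences, the first of which contains every integer.

The action of $W$ does not move terms between positions $\leq0$ and positions $>0$, so we can read off from (a) on which side each value lies. The value $-1$ occurs once, at a position $\leq0$. The value $-2$ occurs once, at a position $>0$. Each of the values $0$ and $-c$ occurs once on each side. The first subsequence must therefore contain the left copy of $0$ and the right copy of $-c$. The second contains the left copy of $-c$ and the right copy of $0$, so it is not decreasing. This contradiction proves the claim.

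\emph{Step 4: a nilpotent function.} Let $\chi\in\h^*/W$ be the image of $x^\sharp$, and put
\begin{align*}
\varphi(x)=\sum_{i<j,\ i,j\in C}\big((x_i-x_j)^2-(x_i^\sharp-x_j^\sharp)^2\big).
\end{align*}
The stabilizer of $x^\sharp$ in $W$ preserves $C$, so it fixes $\varphi$. Hence $\varphi$ belongs to the completed local ring of $\h^*/W$ at $\chi$, and it defines an element of the completion $\wh Z_k$ of $Z_k$ at $\chi$.

By the surjectivity of \eqref{eq:center} and Step 3, the preimage of $\Spec Z_k$ in $\h^*$ coincides as a set with $S(x^\sharp)$ near $x^\sharp$. The function $\varphi$ vanishes on $S(x^\sharp)$, so it is nilpotent in $\wh Z_k$. On the other hand, the point in (b) gives a homomorphism $\wh Z_k\to R_d$. By \eqref{eq:Casimir} it sends $\varphi$ to
\begin{align*}
-2\kappa(p+b)(\eps_1+\dots+\eps_d),
\end{align*}
whose $d$-th power is nonzero. Since $Z_k$ is a finitely generated $\C$-algebra, its nilradical generates the nilradical of $\wh Z_k$. The theorem follows.
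\end{proof}

\begin{Rem}
For $\mf{sl}_8$ at level $-11/2$ we have $(p,q,b)=(5,2,3)$, and the word of Step 1 is $(0,1,3,0,2,3,4,4)$. Taking $p=b+2$, $q=b+1$ and $n=2b+2$ shows that the nilpotency index is unbounded.
\end{Rem}

\subsection{Remainders $0$ and $1$}
Assume that $b\leq\min(1,p-2)$, and put $D=qa(b+1)$. We use three known results.
\begin{itemize}
\item[(J)] The ideal $N_k$ is generated by one singular vector, of $\g$-weight $\varpi_{b+1}+\varpi_{n-b-1}$ and conformal weight $D$. This is a case of the classification in \cite{Jin}; see \cite{JS} for $p=n-1$.
\item[(ES)] The polynomial representation $\C[\h^*]$ of the rational Cherednik algebra of $S_n$ with parameter $q/p$ has a unique maximal proper submodule $\mf m$. As an ideal, $\mf m$ is generated by an irreducible $S_n$-module of singular polynomials, of isotype $(n-b-1,b+1)$ and degree $D$ \cite{Dun}, \cite[\S5]{ES}.
\item[(B)] Let $E$ be a finite dimensional simple $\g$-module whose weights lie in the root lattice and do not include twice a root. Then every $W$-equivariant polynomial map $\h\to E^\h$ extends to a $\g$-equivariant polynomial map $\g\to E$ \cite{Br}.
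\end{itemize}

\begin{Th}\label{Th:reduced}
If $b\leq\min(1,p-2)$, then the scheme $\X_k$ and the algebra $Z_k$ are reduced.
\end{Th}
\begin{proof}
By (J), the ideal $I_k$ is generated by an adjoint submodule $E\subset U(\g)$ of highest weight $\varpi_{b+1}+\varpi_{n-b-1}$ and PBW degree at most $D$. We have $E\neq0$, since $\X_k\ne\h^*$ by Proposition \ref{Pro:growth}. Twice a root is not a weight of $E$. Since $I_k=U(\mf n_-)U(\h)EU(\mf n_+)$, the ideal $\mf a_k$ is generated by $\Upsilon(E^\h)$.

For $1\leq i<n$ put $\delta_i=x_i-x_{i+1}$. Consider the following operators on $\C[\h^*]$, familiar from the trigonometric Cherednik algebra:
\begin{align*}
T_if=\frac{f+(\delta_i-1)s_if}{\delta_i},\qquad(\pi f)(x)=f(x_2,\dots,x_n,x_1-\kappa).
\end{align*}
Call an ideal \emph{stable} if these operators preserve it.

The ideal $\mf a_k$ is stable. For $\pi$ this follows from Proposition \ref{Pro:moves}(ii). For $T_i$, decompose $E$ under the $i$-th simple $\mf{sl}_2$-subalgebra. Only summands of dimension $1$ and $3$ contribute to $E^\h$. Their zero weight vectors project to polynomials of the form $f$ and $(\delta_i-1)f$ respectively, with $s_if=f$. The principal ideal generated by either is preserved by $T_i$.

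Let $\mf b$ be any proper stable ideal. Its ideal of leading terms $\gr\mf b$ is $S_n$-invariant, because $T_i$ has leading term $s_i$. The operator $\pi T_{n-1}\cdots T_1-1$ lowers the degree, and its leading term is
\begin{align*}
-\kappa\Big(\frac{\partial}{\partial x_1}-\frac qp\sum_{j>1}\frac{1-s_{1j}}{x_1-x_j}\Big).
\end{align*}
So $\gr\mf b$ is preserved by the Dunkl operators, and $\gr\mf b\subset\mf m$.

Let $\bar E\subset S(\g)$ be the space of symbols of $E$. Its restriction to $\h^*$ is nonzero, since the semisimple elements are dense. This restriction lies in $\gr\mf a_k$ and has degree at most $D$. By (ES) it generates $\mf m$. Thus $\gr\mf a_k=\mf m$, and $\mf a_k$ is maximal among the proper stable ideals.

Let $\mf a'\supset\mf a_k$ be the ideal of the set of points of $\X_k$ whose classes are all decreasing. This set is nonempty by Proposition \ref{Pro:split}, and it is invariant under rearrangements. Let $x$ be one of its points. By Proposition \ref{Pro:growth} the classes of $x$ have size $p$ or $1$. So for each $i$, either $\delta_i(x)=1$, or $\delta_i(x)\notin\Z$ and $s_i$ acts on $x$ as a rearrangement. In both cases $(T_if)(x)=0$ for $f\in\mf a'$. Hence $\mf a'$ is a proper stable ideal. It follows that $\mf a_k=\mf a'$, and $\X_k$ is reduced.

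Finally, let $f$ be a homogeneous $W$-invariant element of $\mf m$. It is the pairing of $\bar E|_{\h^*}$ with a $W$-equivariant polynomial map with values in $(E^*)^\h$. By (B), it is the restriction of an invariant element of $S(\g)\bar E$. Under Chevalley restriction this gives
\begin{align*}
\mf m^W\subset\gr\big(I_k\cap Z(\g)\big)\subset\gr\big(\Upsilon^{-1}(\mf a_k)\cap Z(\g)\big)\subset\mf m^W .
\end{align*}
Therefore $Z_k$ embeds in $\C[\h^*]/\mf a_k$, and so it is reduced.
\end{proof}

\begin{thebibliography}{KW88}

\bibitem[ADS]{ADS} D. Adamovi\'c, X. Dai, K. Sun, Classification of quasi-lisse simple affine vertex algebras, arXiv:2611.12723.

\bibitem[AdM]{AdM} D. Adamovi\'c, A. Milas, Vertex operator algebras associated to modular invariant representations for $A_1^{(1)}$, Math. Res. Lett. 2 (1995).

\bibitem[AP]{AP} D. Adamovi\'c, O. Per\v{s}e, Representations of certain non-rational vertex operator algebras of affine type, J. Algebra 319 (2008).

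\bibitem[APV]{APV} D. Adamovi\'c, O. Per\v{s}e, I. Vukorepa, On the representation theory of the vertex algebra $L_{-5/2}(sl(4))$, arXiv:2103.02985.

\bibitem[AV]{AV} D. Adamovi\'c, I. Vukorepa, A $C_2$-cofinite non-rational principal $W$-algebra of type $D_4$, arXiv:2611.28661.

\bibitem[Ar]{Ar} T. Arakawa, Rationality of admissible affine vertex algebras in the category $\mathcal O$, Duke Math. J. 165 (2016).

\bibitem[AvE]{AvE} T. Arakawa, J. van Ekeren, Rationality and fusion rules of exceptional $W$-algebras, J. Eur. Math. Soc. 25 (2023).

\bibitem[AFR]{AFR} T. Arakawa, V. Futorny, L. E. Ramirez, Weight representations of admissible affine vertex algebras, Comm. Math. Phys. 353 (2017).

\bibitem[AM17]{AM17} T. Arakawa, A. Moreau, Sheets and associated varieties of affine vertex algebras, Adv. Math. 320 (2017).

\bibitem[AM18]{AM18} T. Arakawa, A. Moreau, Joseph ideals and lisse minimal $W$-algebras, J. Inst. Math. Jussieu 17 (2018).

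\bibitem[Br]{Br} A. Broer, The sum of generalized exponents and Chevalley's restriction theorem for modules of covariants, Indag. Math. 6 (1995).

\bibitem[Du]{Du} M. Duflo, Sur la classification des id\'eaux primitifs dans l'alg\`ebre enveloppante d'une alg\`ebre de Lie semi-simple, Ann. of Math. 105 (1977).

\bibitem[Dun]{Dun} C. F. Dunkl, Singular polynomials and modules for the symmetric groups, Int. Math. Res. Not. (2005).

\bibitem[ES]{ES} P. Etingof, E. Stoica, Unitary representations of rational Cherednik algebras, with an appendix by S. Griffeth, Represent. Theory 13 (2009).

\bibitem[FZ]{FZ} I. Frenkel, Y. Zhu, Vertex operator algebras associated to representations of affine and Virasoro algebras, Duke Math. J. 66 (1992).

\bibitem[Ja]{Ja} J. C. Jantzen, Einh\"ullende Algebren halbeinfacher Lie-Algebren, Springer, 1983.

\bibitem[JS]{JS} C. Jiang, J. Song, Associated varieties of simple affine VOAs $L_k(sl_3)$ and $W$-algebras $W_k(sl_3,f)$, arXiv:2409.03552.

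\bibitem[Jin]{Jin} S. Jin, Maximal ideals of affine vertex algebras in type A at all levels, arXiv:2612.08670.

\bibitem[KW88]{KW88} V. G. Kac, M. Wakimoto, Modular invariant representations of infinite-dimensional Lie algebras and superalgebras, Proc. Nat. Acad. Sci. U.S.A. 85 (1988).

\bibitem[KW08]{KW08} V. G. Kac, M. Wakimoto, On rationality of $W$-algebras, Transform. Groups 13 (2008).

\bibitem[KT]{KT} M. Kashiwara, T. Tanisaki, Characters of irreducible modules with non-critical highest weights over affine Lie algebras, in: Representations and Quantizations (Shanghai, 1998), China High. Educ. Press, 2000.

\bibitem[Li]{Li} H. Li, The physics superselection principle in vertex operator algebra theory, J. Algebra 196 (1997).

\bibitem[SYZ]{SYZ} P. Shan, W. Yan, Q. Zhao, Affine vertex algebras and an affine analog of Barbasch--Vogan's construction, arXiv:2608.00428.

\bibitem[Vo]{Vo} D. Vogan, Ordering of the primitive spectrum of a semisimple Lie algebra, Math. Ann. 248 (1980).

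\bibitem[Xi]{Xi} N. Xi, The based ring of two-sided cells of affine Weyl groups of type $\widetilde A_{n-1}$, Mem. Amer. Math. Soc. 157 (2002).

\bibitem[Zhu]{Zhu} Y. Zhu, Modular invariance of characters of vertex operator algebras, J. Amer. Math. Soc. 9 (1996).

\end{thebibliography}

\end{document}
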